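\documentclass[aps,prd,onecolumn,letterpaper,notitlepage]{revtex4-1}

\usepackage{amsmath,amssymb}

\def \be {\begin{equation}}
\def \ee {\end{equation}}

\begin{document}

\title{Symmetric hyperbolic formulation of scalar-tensor effective field theory\\ with a timelike boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations of black hole mergers in effective field theories of gravity are usually performed in a finite region, so they require a well-posed initial {\it boundary} value problem. We study gravity coupled to a scalar field with 4-derivative corrections and, more generally, any Horndeski or Lovelock theory. We construct a generalization of the Bel-Robinson current and use it to write the equations of motion, at weak coupling, as a first order symmetric hyperbolic system with freely specifiable gauge functions. We then prove that the nonlinear initial boundary value problem is locally well-posed and preserves the constraints. There is one boundary condition for each physical degree of freedom, and these conditions prescribe the incoming radiation.
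\end{abstract}

\maketitle

\section{Introduction}

Gravitational waves from black hole mergers \cite{Abbott} can be used to search for deviations from General Relativity (GR), provided that one can calculate what such deviations would look like. Effective field theory (EFT) tells us which theories to consider. For gravity coupled to a scalar field, with a parity symmetry, the action up to 4 derivatives can be taken to be \cite{Weinberg}
\be
\label{4dST}
 S=\frac{1}{16\pi G}\int d^4x\sqrt{-g}\left(R+X-V(\phi)+\alpha(\phi)X^2+\beta(\phi){\cal L}_{\rm GB}\right)
\ee
where $X=-\frac12(\nabla\phi)^2$ and ${\cal L}_{\rm GB}=\frac14\delta^{abcd}_{efgh}R_{ab}{}^{ef}R_{cd}{}^{gh}$. This is a Horndeski theory \cite{Horndeski}: its equations of motion are second order. So are those of the Lovelock theories \cite{Lovelock}, which play a similar role for vacuum gravity in higher dimensions. EFT applies at {\it weak coupling}, where the equations are close to those of the 2-derivative ($2\partial$) theory.

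In harmonic gauge these theories generically fail to be strongly hyperbolic \cite{PapalloReall}. Kov\'acs and Reall overcame this problem with a modified harmonic gauge, and proved that the initial value problem is well-posed at weak coupling \cite{KR1,KR2}. A puncture gauge version was introduced in \cite{ACF}, and a complete proof of its strong hyperbolicity was given recently by Yao \cite{Yao}. Both formulations have been used to simulate mergers \cite{EastRipley,ACF}. Another approach \cite{FHK} covers more general EFTs, but it changes the equations at high frequency and adds massive degrees of freedom.

The results of \cite{KR1,KR2,Yao} rest on a symmetrizer that depends on the wavevector, so the associated energy is nonlocal in space. This suffices when there is no boundary. At a timelike boundary one needs conditions that give a well-posed problem and do not generate violations of the constraints. For GR such conditions were found by Friedrich and Nagy \cite{FN}, and later in harmonic gauge \cite{KRSW}. (See \cite{SarbachTiglio} for a review, and \cite{SAL} for linearized GR in modified harmonic gauge.) Neither method extends directly to \eqref{4dST}. The first needs the unphysical modes to travel exactly tangent to the boundary, and a small change in the equations can destroy this property. The second needs all of the fields to obey wave equations with the same principal part. As far as we know, the literature contains neither a symmetric hyperbolic formulation of \eqref{4dST} nor a well-posed initial boundary value problem for it, without symmetry assumptions.

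In this Letter we will provide both, for any weakly coupled Horndeski or Lovelock theory. There are three steps. First we construct a current, quadratic in the linearized curvature, that is exactly conserved by the principal part of the equations at any coupling. At weak coupling it gives a symmetric hyperbolic system, with no need for auxiliary metrics. Second, the unphysical modes of this system have speed at most about $1/2$ relative to a frame that we are free to choose. We choose a frame that crosses the boundary outwards at a greater speed. Then only physical modes enter the domain, and this property is stable under perturbations. Third, we use the same current to prove that the constraints propagate.

Several ingredients come from earlier work. Evolving a frame, connection and curvature with prescribed gauge functions is Friedrich's method for GR \cite{Friedrich96}, where the Bel-Robinson tensor is known to symmetrize the Bianchi identity \cite{Bonilla}. Willison pointed out that differentiation makes the Lovelock equations quasilinear \cite{Willison}. Boundary conditions on the Weyl scalar $\Psi_0$ go back to \cite{FN}. For vacuum GR, it was observed in \cite{BFSW} that the constraints have one fewer incoming (complex) mode than the Weyl tensor. Letting the boundary drift inwards, so that zero-speed fields become outgoing, is a known device in numerical relativity.

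We use the curvature conventions of \cite{Wald}, in $d\ge4$ dimensions. Indices $a,b,\ldots,h$ refer to an orthonormal frame $e_a$, with dual basis $\theta^a$, and run from $0$ to $d-1$. Indices $i,j,k$ run from $1$ to $d-1$, and we write a covector as $\xi=(\xi_0,\vec\xi)$. Norms and transposes are Euclidean ones in this frame. For a Lovelock theory, everything involving the scalar field is to be omitted.

\section{Bel-Robinson current}

Let $E=(E^{ab},E_\phi)$ be $-16\pi G/\sqrt{-g}$ times the variational derivative of the action w.r.t. the metric and scalar field. It is a smooth, Lorentz covariant function of $\phi$, $\phi_a=\nabla_a\phi$ and
\be
 Z=(R_{abcd},\phi_{ab}),\qquad \phi_{ab}=\nabla_a\nabla_b\phi .
\ee
$Z$ belongs to the vector space ${\cal Z}$ of pairs $z=(r_{abcd},s_{ab})$ where $r$ has the algebraic symmetries of a Riemann tensor and $s$ is symmetric. A high frequency wave with wavevector $\xi$ and polarization $T=(t_{ab},\psi)$ perturbs $Z$ by a multiple of
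\be
 {\cal R}(\xi)T=\left(2\xi_{[a}t_{b][c}\xi_{d]},\;\xi_a\xi_b\psi\right).
\ee
So the principal symbol, without gauge fixing, is ${\cal P}(\xi)=L{\cal R}(\xi)$ where $L=\partial E/\partial Z$. We call $T=(\xi_{(a}X_{b)},0)$ ``pure gauge'', and write $T\cdot E=t_{ab}E^{ab}+\psi E_\phi$.

We need one result of Reall (\cite{Reall}, Section 2). For any diffeomorphism invariant action with second order equations of motion, ${\cal P}(\xi)$ is symmetric and has the form
\be
 {\cal P}(\xi)T=\left(A^{abcdef}\xi_b\xi_et_{cf}+B^{abde}\xi_b\xi_e\psi,\;\;B^{abde}\xi_a\xi_dt_{be}+P^{ab}\xi_a\xi_b\psi\right).
\ee
Here $A^{abcdef}=A^{[abc][def]}=A^{defabc}$, $B$ has the symmetries of a Riemann tensor, and $P$ is symmetric. The vectors ${\cal R}(\xi)T$ span ${\cal Z}$, so this is equivalent to
\be
\label{L}
 (Lz)^{ad}=-\tfrac12A^{abcdef}r_{bcef}+B^{abde}s_{be},\qquad
 (Lz)_\phi=-\tfrac12B^{abde}r_{abde}+P^{ab}s_{ab}.
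\ee
For example, the theory \eqref{4dST} has
\begin{gather}
 A^{abc}{}_{def}=\tfrac12\delta^{abc}_{def}-2\delta^{abcg}_{defh}\nabla_g\nabla^h\beta,\qquad
 B^{ab}{}_{ef}=\beta'\delta^{abcd}_{efgh}R_{cd}{}^{gh},\nonumber\\
 P^{ab}=-(1+2\alpha X)\eta^{ab}+2\alpha\phi^a\phi^b .
\end{gather}
The values in the $2\partial$ theory are $A_0=\frac12\delta^{abc}_{def}$, $B_0=0$ and $P_0=-\eta$. By weak coupling we mean
\be
\label{weak}
 |A-A_0|+|B|+|P-P_0|<\epsilon
\ee
for a small constant $\epsilon$. Let ${\cal T}=\ker L$. In the $2\partial$ theory $L$ is surjective and ${\cal T}$ is the space ${\cal T}_0$ of traceless pairs $(r,s)$. Hence ${\cal T}$ depends smoothly on $(A,B,P)$ at weak coupling.

We regard $z$ as a collection of 2-forms $\frac12r_{cdab}\theta^c\wedge\theta^d$ and 1-forms $s_{ba}\theta^b$. Consider a field $z(x)$ in flat spacetime, with $A,B,P$ constant, and assume only the linearized Bianchi identity $\theta^a\wedge\partial_az=0$. Let $F_{abc}=r_{abc0}$ and $f_a=s_{a0}$. The Bianchi identity gives
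\be
\label{flatbianchi}
 \partial_0r_{bcef}=\partial_fF_{bce}-\partial_eF_{bcf},\qquad
 \partial_0F_{abc}=\partial_aF_{0bc}-\partial_bF_{0ac},\qquad
 \partial_0s_{ab}=\partial_af_b=\partial_bf_a .
\ee
Introduce the quadratic form
\be
 {\cal F}=-A^{abcdef}F_{bcf}F_{dea}-2B^{abde}f_bF_{dea}+P^{ab}f_af_b .
\ee
The symmetries of $A$ imply that the first term is symmetric in its two factors of $F$. Hence
\be
 H^{dea}\equiv\frac{\partial{\cal F}}{\partial F_{dea}}=-2A^{abcdef}F_{bcf}-2B^{abde}f_b,\qquad
 h^b\equiv\frac{\partial{\cal F}}{\partial f_b}=-2B^{abde}F_{dea}+2P^{ab}f_a .
\ee
Comparing with \eqref{L}, and using the first and third equations of \eqref{flatbianchi}, we find
\be
\label{divH}
 \partial_aH^{abc}=2(L\partial_0z)^{bc},\qquad \partial_ah^a=2(L\partial_0z)_\phi .
\ee
So if $Lz=0$ then $(F,f)$ behaves like an electromagnetic field in a medium with Lagrangian ${\cal F}$. Our current is the corresponding energy current plus two identically conserved terms:
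\be
\label{J}
 J^a=2H^{abc}F_{0bc}+h^af_0-\delta^a_0{\cal F}
 +\tfrac1{16}\delta^{a\,b_1b_2b_3b_4}_{0\,c_1c_2c_3c_4}r_{b_1b_2}{}^{c_1c_2}r_{b_3b_4}{}^{c_3c_4}
 -\tfrac12\delta^{a\,b_1b_2}_{0\,c_1c_2}s_{b_1}{}^{c_1}s_{b_2}{}^{c_2}.
\ee
The last two terms are divergence-free by the Bianchi identity. Equation \eqref{flatbianchi} gives $2H^{abc}\partial_aF_{0bc}+h^a\partial_af_0=\partial_0{\cal F}$. Using \eqref{divH} we are left with
\be
\label{divJ}
 \partial_aJ^a=2\,{\cal E}(z)\cdot L\partial_0z,\qquad {\cal E}(z)\equiv(-2r_{0a0b},s_{00}).
\ee
Note that ${\cal E}({\cal R}(\xi)T)$ equals $\xi_0^2T$ plus a pure gauge term.

We will use \eqref{divJ} in an algebraic form. Let $J^a(\cdot,\cdot)$ be the symmetric bilinear form on ${\cal Z}$ defined by \eqref{J}, and $J(\xi)=\xi_aJ^a$. Let ${\cal Z}'$ be the space of sums $\theta^a\wedge z_a$ with $z_a\in{\cal Z}$. Applying \eqref{divJ} to the field $z+x^az_a$ shows that $J^a(z,z_a)-{\cal E}(z)\cdot Lz_0$ vanishes whenever $\theta^a\wedge z_a=0$. So there is a unique bilinear form $\Lambda$ on ${\cal Z}\times{\cal Z}'$, affine in $(A,B,P)$, such that
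\be
\label{Lambda}
 \Lambda(z,\theta^a\wedge z_a)=J^a(z,z_a)-{\cal E}(z)\cdot Lz_0\qquad\mbox{for all }z,z_a\in{\cal Z}.
\ee

Now consider the $2\partial$ theory, with $z\in{\cal T}_0$. Then $H^{abc}=-2F^{abc}$ and $h^a=-2f^a$. For a $p$-form $\mu$ let $j^a[\mu]=-2p\,\mu^{ab\ldots}\mu_{0b\ldots}+\delta^a_0\,\mu^{bc\ldots}\mu_{bc\ldots}$. The first three terms of \eqref{J} add up to $\sum_ij^a[r_{\cdot\cdot i0}]+j^a[s_{\cdot0}]$. Expanding the Kronecker deltas, the last two become $\frac14\sum_{c,d}\eta^{cc}\eta^{dd}j^a[r_{\cdot\cdot cd}]$ and $\frac12\sum_c\eta^{cc}j^a[s_{\cdot c}]$. Hence $J^a=\frac14\sum_{c,d}j^a[r_{\cdot\cdot cd}]+\frac12\sum_cj^a[s_{\cdot c}]$, that is,
\be
 J^0=\tfrac14\sum r_{abcd}^2+\tfrac12\sum s_{ab}^2,\qquad
 J^i=-\sum r_{ibcd}r_{0bcd}-\sum s_{ic}s_{0c}.
\ee
For $d=4$ the gravitational part is the usual Bel-Robinson current, up to normalization. Using $J^0$ as an inner product on ${\cal T}_0$, we can write the result as
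\be
\label{boost}
 J(\xi)=\xi_0-\tfrac12K(\vec\xi)
\ee
where $K(\vec\xi)$ is the boost generator. It acts on each index by $(Kf)_0=\xi_if_i$, $(Kf)_i=\xi_if_0$ and is self-adjoint.

For a unit vector $\vec n$, the covectors $(1,\pm\vec n)$ have eigenvalues $\pm1$ under $K(\vec n)$, and the transverse covectors have eigenvalue $0$. So the eigenvalues of $K(\vec n)$ on ${\cal T}_0$ are $0,\pm1,\pm2$, corresponding to speeds $0$, $1/2$ and $1$. The eigenspace with eigenvalue $2$ consists of the vectors ${\cal R}(\xi)T$ with $\xi=(1,\vec n)$ and $t_{ab}$ transverse and traceless. These are the physical waves travelling in the direction $-\vec n$. They satisfy $\xi\wedge z=0$.

\section{Outflow gauge}

Let $\Sigma$ be a compact $(d-1)$-manifold with smooth, possibly empty, boundary. Let $M=[0,\tau]\times\Sigma$, with time coordinate $x^0$. Let $\varrho$ be a function on $\Sigma$ that is negative in the interior and has a simple zero on $\partial\Sigma$. We assume that there is a global frame, as is always the case for orientable $\Sigma$ when $d=4$.

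Fix a vector field $v$ on $M$ with $v(x^0)=1$ everywhere and $v(\varrho)>0$ on the timelike boundary. Fix also functions $N^a$ and $\Gamma_{ab}=-\Gamma_{ba}$ on $M$. Our gauge condition on the frame and the connection 1-forms $\omega_{ab}=-\omega_{ba}$ is
\be
\label{gauge}
 \theta^a(v)=N^a,\qquad \omega_{ab}(v)=\Gamma_{ab}.
\ee
The functions $N^a$ play the role of lapse and shift. Since $v$ points outwards, every point of $M$ lies on an integral curve of $v$ that starts at $x^0=0$. Given a spacetime containing $\Sigma$, and a frame on $\Sigma$ with $N^ae_a$ transverse to $\Sigma$, one imposes \eqref{gauge} near $\Sigma$ by solving ordinary differential equations. Each integral curve is mapped to the curve with tangent $N^ae_a$ along which $\nabla_ve_b=\Gamma^a{}_be_a$.

We will solve the equations of motion algebraically. Let $U\in{\cal T}_0$ be the traceless part of $Z$, consisting of the Weyl tensor $C_{abcd}$ and the traceless part of $\phi_{ab}$. At weak coupling, $L$ is invertible on the remaining (trace) parts. By the implicit function theorem, near any weakly coupled solution of $E=0$ this equation is equivalent to
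\be
\label{solve}
 Z=Z(\phi,\phi_a,U).
\ee
This function is smooth, and covariant under Lorentz transformations close to the identity. Its derivative $\partial Z/\partial U$ is an isomorphism from ${\cal T}_0$ to ${\cal T}$, equal to the identity up to $O(\epsilon)$. Near each point of $\Sigma$ we use the branch that contains the initial data.

We now treat $\theta^a$, $\omega_{ab}$, $\phi$, $\phi_a$ and $U$ as independent fields, with $Z$ {\it defined} by \eqref{solve}. Let $D$ be the covariant exterior derivative of $\omega$ and $\Omega_{ab}=\frac12R_{cdab}\theta^c\wedge\theta^d$. Define
\be
\label{Xi}
 \Theta^a=D\theta^a,\quad
 \Delta_{ab}=d\omega_{ab}+\omega_a{}^c\wedge\omega_{cb}-\Omega_{ab},\quad
 \sigma=d\phi-\phi_a\theta^a,\quad
 \sigma_a=D\phi_a-\phi_{ba}\theta^b .
\ee
We denote these forms collectively by $\Xi$. If $\Xi=0$ then $\omega$ is the Levi-Civita connection of $g=\eta_{ab}\theta^a\theta^b$, and $Z$ consists of its Riemann tensor and the Hessian of $\phi$. In this case \eqref{solve} says that $(g,\phi)$ satisfies the equations of motion. Finally, let
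\be
\label{calB}
 {\cal B}=\theta^a\wedge Z_a-(0,\Omega_b{}^c\phi_c),\qquad
 Z_a\equiv\frac{\partial Z}{\partial U}D_aU+\frac{\partial Z}{\partial\phi}\phi_a+\frac{\partial Z}{\partial\phi_b}\phi_{ab}.
\ee
For a solution of the equations of motion, $Z_a=\nabla_aZ$ and so ${\cal B}=0$ by the Bianchi and Ricci identities.

Even for arbitrary fields, ${\cal B}$ obeys algebraic restrictions. By \eqref{L}, $(Lz_a)^{ad}$ depends only on $\theta^a\wedge z_a$, so we can define
\be
 {\cal K}=\left\{\theta^a\wedge z_a\in{\cal Z}':\;(Lz_a)^{ad}=0\right\}.
\ee
We claim that ${\cal B}\in{\cal K}$. The values of $(\phi,\phi_a,Z)$ at a given point are attained by some genuine metric and scalar field at the origin of normal coordinates. Let $\bar Z_a$ be the value there of $\nabla_aZ$ for these comparison fields. Their Bianchi and Ricci identities give
\be
\label{compare}
 {\cal B}=\theta^a\wedge(Z_a-\bar Z_a).
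\ee
Differentiating the identity $E(\phi,\phi_a,Z(\phi,\phi_a,U))=0$ gives $LZ_a+(\partial E/\partial\phi)\phi_a+(\partial E/\partial\phi_b)\phi_{ab}=0$. Hence the comparison fields have $\nabla_aE=L(\bar Z_a-Z_a)$ at the origin. Diffeomorphism invariance implies that $\nabla_aE^{ad}$ is proportional to $E_\phi\nabla^d\phi$, which vanishes there. This proves the claim.

Our evolution equations are
\be
\label{evol}
 \iota_v\Xi=0,\qquad\qquad \Lambda(z,{\cal B})=0\quad\mbox{for all }z\in{\cal T}.
\ee
The unknowns are $U$ and $Y$, where $Y$ consists of $\phi$, $\phi_a$ and the pull-backs of $\theta^a$ and $\omega_{ab}$ to surfaces of constant $x^0$. The other components of $\theta^a$ and $\omega_{ab}$ are fixed by \eqref{gauge}.

By initial data we mean the values of $(Y,U)$ at $x^0=0$ for a smooth metric, frame and scalar field that satisfy $E=0$ and \eqref{gauge} at $x^0=0$. This is the usual data (induced metric, extrinsic curvature, $\phi$ and its normal derivative, subject to the constraints) together with a frame and the second normal derivatives that solve the remaining equations of motion. For some $0<\delta<1/4$ we require that, at $x^0=0$, the frame components of $dx^0$ on $\Sigma$ and of $d\varrho$ on $\partial\Sigma$ satisfy
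\be
\label{frame}
 dx^0\propto(1,\vec p),\quad|\vec p|<1-\delta,\qquad\qquad
 d\varrho\propto(w,\vec n),\quad|\vec n|=1,\quad\tfrac12+\delta<w<1-\delta
\ee
with positive factors of proportionality. The first condition says that $\Sigma$ is spacelike. The second says that the boundary is timelike and moves inwards with speed $w$ relative to $e_0$. We call \eqref{gauge} and \eqref{frame} an {\it outflow gauge}. There is no restriction on the shape of the boundary. Given any spacetime with a spacelike initial surface and a timelike boundary, one can choose $e_0$ with $w=3/4$, take $\delta$ small, choose $v$, and read off $N^a$ and $\Gamma_{ab}$.

On the boundary let $\ell=e_0+n_ie_i$, which is an outgoing null vector. Let $m_A$, $A=1,\ldots,d-2$, be orthonormal vectors orthogonal to $e_0$ and $\ell$. We choose them (locally on $\partial\Sigma$) at $x^0=0$. At later times we act on their frame components with the rotation $O$ that takes the initial value of $\vec n$ to its current value, in the plane of these two vectors. Our boundary conditions are
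\be
\label{bc}
 C_{abcd}\,\ell^am_A^b\ell^cm_B^d=q_{AB},\qquad \phi_{ab}\,\ell^a\ell^b=q
\ee
where the symmetric traceless tensor $q_{AB}$ and the function $q$ are prescribed. For $d=4$ the first condition specifies $\Psi_0$. We call the boundary data {\it compatible} if its Taylor series in $x^0$ at $x^0=0$ agrees with the one calculated from the initial data using \eqref{evol}. Apart from this, it is arbitrary. We can now state our result.

\medskip
\noindent{\bf Theorem.} {\it There exists $\epsilon>0$, depending only on $d$ and $\delta$, with the following property. Take any Horndeski or Lovelock theory, smooth gauge functions, smooth initial data satisfying \eqref{weak} and \eqref{frame}, and smooth compatible boundary data. Then, for some $\tau>0$:

(i) Near the initial data, \eqref{evol} is a quasilinear symmetric hyperbolic system. The boundary is non-characteristic and the conditions \eqref{bc} are maximal and strictly dissipative.

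(ii) This system has a unique smooth solution on $M$ with the given data, and the solution depends continuously on the data.

(iii) The solution has $\Xi=0$. Hence $(g,\phi)$ satisfies all of the equations of motion. It is the only smooth solution with the given data in the gauge \eqref{gauge}.}
\medskip

To prove (i), use $\iota_vd=\pounds_v-d\iota_v$ and \eqref{gauge}. For example, $\iota_v\Theta^a=0$ becomes $\pounds_v\theta^a=dN^a+N^b\omega^a{}_b-\Gamma^a{}_b\theta^b$. In this way the first set of equations in \eqref{evol} become transport equations for $Y$. In the second set, the only differentiated field is $U$. Since $\partial Z/\partial U$ takes values in $\ker L$, equation \eqref{Lambda} shows that the system has the form
\be
\label{FOSH}
 \kappa\,v(Y)=\ldots,\qquad\qquad \hat J^a\,e_a(U)=\ldots
\ee
Here the ellipses are smooth functions of $(x,Y,U)$, the symmetric matrices $\hat J^a$ are the pull-backs of $J^a$ to ${\cal T}_0$ by $\partial Z/\partial U$, and we have multiplied the first equation by a constant $\kappa>0$.

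The matrix $\hat J(\xi)$ differs from \eqref{boost} by $O(\epsilon)|\xi|$. In the $2\partial$ theory $\hat J(1,\vec p)\ge1-|\vec p|>\delta$. So $\hat J(dx^0)$ is positive definite for small $\epsilon$, and \eqref{FOSH} is symmetric hyperbolic.

The outward energy flux of a perturbation is
\be
\label{flux}
 \kappa\,v(\varrho)|\delta Y|^2+\hat J(d\varrho)(\delta U,\delta U).
\ee
Let $\Pi$ be the orthogonal projection onto the eigenspace of $K(\vec n)$ with eigenvalue $2$. In the $2\partial$ theory, $\hat J(w,\vec n)$ equals $w-1<-\delta$ on this eigenspace, and is at least $w-\frac12>\delta$ on $\ker\Pi$. So, for small $\epsilon$, $\hat J(d\varrho)$ is still negative definite on the eigenspace and positive definite on $\ker\Pi$. Thus \eqref{flux} is non-degenerate, and the number of its negative eigenvalues is the rank of $\Pi$. The quantities in \eqref{bc} are precisely the components of $\Pi U$. A perturbation that preserves \eqref{bc} therefore has $|\Pi\,\delta U|\le C|\delta Y|$, where the right side arises because $\vec n$ depends on $Y$. (Here and below, $C$ denotes a constant.) For large $\kappa$, \eqref{flux} is positive definite on such perturbations. They form a subspace whose codimension is the rank of $\Pi$, so it is maximal. This proves (i).

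For (ii) we use the standard existence theorem \cite{IBVP}. Consider a quasilinear symmetric hyperbolic system with smooth coefficients and a non-characteristic boundary. Suppose that, on the boundary, the unknown is required to lie in a given subspace, depending smoothly on position, that is maximal among those on which the outward flux is non-negative. Then smooth data satisfying the compatibility conditions to all orders gives a unique smooth solution for a short time, which depends continuously on the data. To put \eqref{bc} in this form, extend $O$ into the interior as a function of $(x,Y)$ by cutting off its angle of rotation. Then replace $U$ by $O^{-1}U-U_q$, where $U_q(x)\in{\cal T}_0$ is any smooth field that satisfies \eqref{bc} with the initial values of $\vec n$ and $m_A$. The boundary condition now says that the initial value of $\Pi$ annihilates the new unknown. After multiplying \eqref{FOSH} by the transpose of the Jacobian of this change of variables, all of the properties in (i) are preserved. This proves (ii).

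Any solution of the equations of motion in the gauge \eqref{gauge} solves \eqref{evol}, so the uniqueness statement in (iii) follows from (ii). It remains to show that $\Xi=0$.

\section{Propagation of the constraints}

We decrease $\tau$ so that \eqref{weak} and \eqref{frame} hold for $0\le x^0\le\tau$. Write $\simeq$ for equality modulo wedge products of the forms $\Xi$ with smooth forms. Covariance of \eqref{solve} implies $DZ\simeq Z_a\theta^a$. Differentiating \eqref{Xi}, and using $R_{[abc]d}=\phi_{[ab]}=0$, then gives
\be
\label{ideal}
 d\Theta^a\simeq0,\qquad d\sigma\simeq0,\qquad(d\Delta_{ab},d\sigma_a)\simeq-{\cal B}.
\ee
Let $W=(\Xi,{\cal B})$. Since $\iota_v\Xi=0$ we have $\pounds_v\Xi=\iota_vd\Xi$, which is linear in $W$. The exterior derivative of the last equation of \eqref{ideal} shows that $d{\cal B}$ is linear in $\Xi$ and $d\Xi$, and hence in $W$. So the frame components satisfy
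\be
\label{subsid}
 |v(\Xi)|+|\theta^a\wedge e_a({\cal B})|\le C|W|.
\ee
By \eqref{evol}, ${\cal B}$ takes values in
\be
 {\cal C}=\{b\in{\cal K}:\;\Lambda(z,b)=0\mbox{ for all }z\in{\cal T}\}.
\ee
At weak coupling, ${\cal K}$ and ${\cal C}$ depend smoothly on $(A,B,P)$ because each is the kernel of a surjective map. For ${\cal K}$ this follows from surjectivity of $L$. For ${\cal C}$ it follows because $\xi\wedge{\cal T}\subset{\cal K}$ and $\Lambda(z,\theta^0\wedge z')=J^0(z,z')$ is non-degenerate on ${\cal T}$.

The symbol of the operator acting on ${\cal B}$ in \eqref{subsid} is ${\cal D}(\xi)b=\xi\wedge b$, for $b\in{\cal C}$. We will show that, for this overdetermined operator, every covector in the convex cone
\be
 {\cal V}=\left\{\nu\ne0:\;\nu_0\ge(\tfrac12+\delta)|\vec\nu|\right\}
\ee
behaves like the normal to a spacelike surface. This cone contains both $dx^0$ and, near the boundary, $d\varrho$. The precise statements are that, for small $\epsilon$ and all $\nu\in{\cal V}$:

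\medskip
(a) ${\cal D}(\xi-i\nu)$ is injective for every real $\xi$.

(b) There is a real matrix $S(\xi)$, smooth in $(A,B,P)$ and in real $\xi\ne0$, and homogeneous of degree $0$, such that $S(\xi){\cal D}(\xi)$ is a symmetric map of ${\cal C}$ and $b^TS(\xi){\cal D}(\nu)b>0$ for all real non-zero $b\in\ker{\cal D}(\xi)$.
\medskip

We start with a fact that does not involve the metric. If $b\in{\cal Z}'$ and $\zeta\wedge b=0$ for a complex covector $\zeta\ne0$, then $b=\zeta\wedge z$ for some $z\in{\cal Z}$ (all spaces being complexified). To see this, choose any basis with $\zeta=\theta^0$. The components of $b$ obey $b_{[abc|d]e}=0$ and $b_{[ab|c]}=0$, where form indices are written first. The assumption is that $b_{ijk|de}=b_{ij|c}=0$. Set $r_{ijde}=b_{0ij|de}$ and $s_{ic}=b_{0i|c}$. The identities just stated give $r_{[ijk]e}=0$ and $s_{[ij]}=0$. So these components extend to an element $z\in{\cal Z}$ with $r_{0i0j}=s_{00}=0$, and $b=\zeta\wedge z$.

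Now consider the $2\partial$ theory. Let $b=\zeta\wedge z\in{\cal K}$. We claim that we can take $z\in{\cal T}_0$ if either (1) $\zeta$ is not null, or (2) $b\in{\cal C}$ and $\zeta_0\ne0$. We can subtract any ${\cal R}(\zeta)T$ from $z$ without changing $b$, so we must show that $Lz$ is in the range of ${\cal P}(\zeta)$. Since ${\cal P}(\zeta)$ is symmetric, this is equivalent to $T\cdot Lz=0$ for all $T\in\ker{\cal P}(\zeta)$. For pure gauge $T$ this is the statement that $b\in{\cal K}$. In case (1) the kernel of the Einstein-scalar symbol is pure gauge, so we are done. In case (2), let $z'={\cal R}(\zeta)T$, so that $Lz'=0$ and $\zeta\wedge z'=0$. Equation \eqref{Lambda} gives $J(\zeta)(z,z')=\Lambda(z,\zeta\wedge z')=0$. Using \eqref{Lambda} again, with $z$ and $z'$ interchanged,
\be
 0=\Lambda(z',b)=J(\zeta)(z',z)-\zeta_0\,{\cal E}(z')\cdot Lz=-\zeta_0^3\;T\cdot Lz
\ee
which proves the claim.

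It follows that, in the $2\partial$ theory,
\be
\label{inj}
 {\cal D}(\zeta)\mbox{ is injective if }\zeta_0\,(4\zeta_0^2-\zeta_i\zeta_i)\ne0 .
\ee
Indeed, an element of the kernel has the form $b=\zeta\wedge z$ with $z\in{\cal T}_0$, and $b\in{\cal C}$ means that $J(\zeta)z=0$. By \eqref{boost}, $\det J(\zeta)$ is a product of powers of $\zeta_0$, $\zeta_0^2-\frac14\zeta_i\zeta_i$ and $\zeta_0^2-\zeta_i\zeta_i$. So $z=0$ unless $\zeta$ is null. If $\zeta$ is null then a complex rotation and a rescaling bring it to the real form $(1,\vec n)$. Then $K(\vec n)z=2z$, and we saw that this implies $\zeta\wedge z=0$. In both cases $b=0$.

Property (a) for the $2\partial$ theory follows from \eqref{inj}. If $\zeta=\xi-i\nu$ then $\zeta_0\ne0$ because $\nu_0>0$. Furthermore, $\nu$ is timelike for the Lorentzian quadratic form $4\zeta_0^2-\zeta_i\zeta_i$, so this form cannot vanish at $\xi-i\nu$.

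Next we allow weak coupling and construct $S$. For real $\xi\ne0$ with $|\xi_0|\le\frac34|\vec\xi|$, let $d_1:{\cal T}\to{\cal K}$ and $d_2$, defined on ${\cal K}$, both denote the wedge product with $\xi$. We have $d_2d_1=0$. In the $2\partial$ theory, case (1) above says that $\ker d_2={\rm im}\,d_1$, so $\Upsilon=d_1d_1^T+d_2^Td_2$ is invertible on ${\cal K}$. The allowed directions of $\xi$ form a compact set, so $\Upsilon$ remains invertible for small $\epsilon$. Define $Q_1=d_1^T\Upsilon^{-1}$ and $Q_2=\Upsilon^{-1}d_2^T$. These are smooth and homogeneous of degree $-1$. Since $\Upsilon$ commutes with $d_1d_1^T$,
\be
\label{homotopy}
 b=\xi\wedge Q_1b+Q_2(\xi\wedge b)\qquad\mbox{for all }b\in{\cal K}.
\ee
Let $\chi(\xi)\ge0$ be smooth and homogeneous of degree $0$, equal to $1$ for $|\xi_0|\le\frac23|\vec\xi|$ and supported in $|\xi_0|<\frac34|\vec\xi|$. For $b'\in{\cal C}$, and $c$ in the target space of ${\cal D}$, we define
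\be
 b'^TS(\xi)\,c=-\chi\,|\xi|^2\Lambda(Q_1b',Q_2c).
\ee
If $b\in{\cal C}$ then $\Lambda(Q_1b',b)=0$, so \eqref{homotopy} and \eqref{Lambda} give
\be
 b'^TS(\xi){\cal D}(\xi)b=\chi\,|\xi|^2J(\xi)(Q_1b',Q_1b)
\ee
which is symmetric, as required. Suppose also that ${\cal D}(\xi)b=0$. Then $b=\xi\wedge z$ with $z=Q_1b$, and $J(\xi)(z,\cdot)$ vanishes on ${\cal T}$. We have ${\cal D}(\nu)b=-\xi\wedge(\nu\wedge z)$. Applying \eqref{homotopy} to $\nu\wedge z$ gives $Q_2{\cal D}(\nu)b=-\nu\wedge z+\xi\wedge Q_1(\nu\wedge z)$. Hence
\be
\label{positive}
 b^TS(\xi){\cal D}(\nu)b=\chi\,|\xi|^2J(\nu)(z,z).
\ee

In the $2\partial$ theory, \eqref{inj} shows that $b\ne0$ requires $|\xi_0|=0$ or $\frac12|\vec\xi|$. So $\chi=1$, and $z$ is an eigenvector of $K(\vec\xi/|\vec\xi|)$ with eigenvalue $0$ or $\pm1$. A boost generator in a direction orthogonal to $\vec\xi$ is a sum of two null rotation generators, which shift this eigenvalue by $\pm1$. Its expectation value in $z$ therefore vanishes. Equation \eqref{boost} now gives
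\be
 J(\nu)(z,z)\ge\left(\nu_0-\tfrac12|\vec\nu|\right)J^0(z,z)>0 .
\ee
This proves (b) for the $2\partial$ theory.

Both properties extend to small $\epsilon$ by compactness. If the inequality in (b) failed for a sequence of couplings tending to zero, with $\xi$, $\nu$ and $b$ of unit norm, then a convergent subsequence would contradict (b) for the $2\partial$ theory. Suppose instead that ${\cal D}(\xi-i\gamma\nu)b=0$ along such a sequence, with $\gamma>0$, $|\xi|^2+\gamma^2=1$ and $|\nu|=|b|=1$. Property (a) for the $2\partial$ theory forces $\gamma\to0$, so eventually $\xi\ne0$. Since $S(\xi){\cal D}(\xi)$ is real and symmetric, the imaginary part of $b^\dagger S(\xi){\cal D}(\xi-i\gamma\nu)b=0$ gives ${\rm Re}\,b^\dagger S(\xi){\cal D}(\nu)b=0$. In the limit, the real and imaginary parts of $b$ lie in $\ker{\cal D}(\xi)$, and we again contradict (b). This establishes (a) and (b), and fixes $\epsilon$ in terms of $d$ and $\delta$.

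We can now check that $W=0$ initially. At $x^0=0$ our fields agree with the genuine fields that define the initial data. So the pull-back of $\Xi$ to $x^0=0$ vanishes. Together with $\iota_v\Xi=0$, this gives $\Xi=0$ there, and hence $Z_a\theta^a=DZ$. Using the same genuine fields in \eqref{compare}, the tangential components of $Z_a-\bar Z_a$ vanish. Thus ${\cal B}=dx^0\wedge z$ for some $z$, so ${\cal D}(dx^0){\cal B}=0$. Property (a) with $\xi=0$ gives ${\cal B}=0$.

The last step is a weighted estimate of a standard type. Extend the frame, $v$ and $(A,B,P)$ smoothly to slightly negative $x^0$, and extend $W$ by zero. Then $W$ is Lipschitz and \eqref{subsid} holds almost everywhere. Choose a collar of the boundary in which $d\varrho\in{\cal V}$ and $v(\varrho)>0$. Let
\be
 u=\frac1{\tau-x^0}+u_1(\varrho)
\ee
where $u_1$ is smooth and non-decreasing, vanishes outside the collar, and tends to $+\infty$ as $\varrho\to0$. Then $\nu\equiv du$ lies in ${\cal V}$, and $v(u)>0$. We claim that, for fields $\Xi$ and ${\cal B}\in{\cal C}$ supported in a fixed compact subset of the interior, and for large $\gamma$, the spacetime $L^2$ norms satisfy
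\be
\label{carleman}
 \gamma\|e^{-\gamma u}\Xi\|\le C\|e^{-\gamma u}v(\Xi)\|,\qquad
 \gamma\|e^{-\gamma u}{\cal B}\|\le C\|e^{-\gamma u}\theta^a\wedge e_a({\cal B})\|.
\ee
The first inequality follows by integrating $v(|\Xi|^2)e^{-2\gamma u}$ by parts and using $v(u)>0$.

In the second, undifferentiated terms can be absorbed into the left side. So, using a partition of unity, we can work in a chart with an orthonormal basis for ${\cal C}$. Let $b=e^{-\gamma u}{\cal B}$ and ${\cal D}_\gamma={\cal D}(\partial)+\gamma{\cal D}(\nu)$. This operator has symbol $i{\cal D}(\zeta)$ with $\zeta=\xi-i\gamma\nu$. Let $\hat S$ be $S(\xi)$ times a smooth cut-off, homogeneous of degree $0$ in $(\xi,\gamma)$, that equals $1$ near $\gamma=0$ and vanishes near $\xi=0$. Consider the Hermitian symbol
\be
\label{garding}
 \tfrac12\left[\hat S{\cal D}(\nu)+(\hat S{\cal D}(\nu))^T\right]+\kappa'\,\frac{{\cal D}(\zeta)^\dagger{\cal D}(\zeta)}{|\xi|^2+\gamma^2},\qquad\gamma\ge0 .
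\ee
The second term is non-negative. By (a) it has a kernel only when $\gamma=0$, and by (b) the first term is positive on that kernel. By compactness, \eqref{garding} is uniformly positive definite for a large constant $\kappa'$. We now use the calculus of pseudodifferential operators with a parameter (\cite{BGS}, Appendix C), writing $\hat S$ also for the operator with this symbol. G{\aa}rding's inequality states that an operator of order $0$ with uniformly positive definite symbol is uniformly positive for large $\gamma$. So, for some $c_0>0$,
\be
 c_0\|b\|^2\le{\rm Re}\,(b,\hat S{\cal D}(\nu)b)+\kappa'\gamma^{-2}\|{\cal D}_\gamma b\|^2 .
\ee
The first order operator $\hat S{\cal D}(\partial)$ has anti-Hermitian principal symbol by (b), so $|{\rm Re}\,(b,\hat S{\cal D}(\partial)b)|\le C\|b\|^2$. Hence
\be
 \gamma\,{\rm Re}\,(b,\hat S{\cal D}(\nu)b)\le C\|b\|\,\|{\cal D}_\gamma b\|+C\|b\|^2 .
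\ee
For large $\gamma$ these two inequalities give $\gamma\|b\|\le C\|{\cal D}_\gamma b\|$, which proves \eqref{carleman}.

Finally, fix a number $u_*$. Multiply $W$ by a smooth function of $u$ that equals $1$ for $u\le u_*$ and $0$ for $u\ge u_*+1$. The product has compact support in the interior of the extended region, so we can apply \eqref{carleman} to it. We use \eqref{subsid} and absorb the resulting term into the left side. The terms that remain involve the derivative of the cut-off, so they are supported in $u\ge u_*$. Therefore
\be
 \gamma\,\|e^{-\gamma u}W\|_{L^2(u\le u_*)}\le Ce^{-\gamma u_*}.
\ee
Taking $\gamma\to\infty$ gives $W=0$ for $u\le u_*$. Since $u_*$ is arbitrary, $W=0$ throughout $M$. This completes the proof of the theorem.

\section{Discussion}

When $\partial\Sigma$ is empty, our theorem gives a proof of local well-posedness that is independent of \cite{KR1,KR2}, with strong hyperbolicity replaced by symmetric hyperbolicity. No separation between the speeds of gauge modes and physical modes is needed, and even Gaussian normal coordinates are allowed. When there is a boundary, the $d(d-3)/2$ graviton polarizations and the scalar field are the only modes that need boundary data. Strict dissipativity means that the energy estimate controls the boundary values of all of the fields $(Y,U)$, with no loss of derivatives. Our proof that the constraints propagate made no use of \eqref{bc}, so it applies to any other boundary condition for which \eqref{evol} has a smooth solution.

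In \cite{FN} the position of the boundary is determined by prescribing its mean curvature. Here it is determined by the gauge. For example, if $N^a=\delta^a_0$ and $\Gamma_{ab}=0$ then the integral curves of $v$ are freely falling observers with parallelly transported frames. The choice of $v$ specifies the proper time at which each observer leaves the domain, and \eqref{bc} specifies the incoming radiation measured at that moment. Two solutions for which this information and the initial data agree are isometric. However, this information is not intrinsic to the boundary, so we have not addressed the question, discussed in \cite{Friedrich09}, of finding purely geometric boundary data.

Our result is local in time, and we have not calculated $\epsilon$. Weak coupling entered only through pointwise algebraic conditions, chiefly positivity of $\hat J(dx^0)$, the signature of $\hat J(d\varrho)$, and properties (a) and (b). These could be monitored during a simulation. Some restriction on the coupling is unavoidable, since even weak hyperbolicity can fail when it is large \cite{PapalloReall}. We have not tested the formulation numerically. A long simulation would need gauge functions that maintain \eqref{frame} and avoid caustics, and it would be interesting to find a good choice.

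\begin{thebibliography}{99}

\bibitem{Abbott} B.~P.~Abbott {\it et al.}, Phys. Rev. Lett. {\bf 116}, 061102 (2016).

\bibitem{Weinberg} S.~Weinberg, Phys. Rev. D {\bf 77}, 123541 (2008).

\bibitem{Horndeski} G.~W.~Horndeski, Int. J. Theor. Phys. {\bf 10}, 363 (1974).

\bibitem{Lovelock} D.~Lovelock, J. Math. Phys. {\bf 12}, 498 (1971).

\bibitem{PapalloReall} G.~Papallo and H.~S.~Reall, Phys. Rev. D {\bf 96}, 044019 (2017), arXiv:1705.04370; G.~Papallo, Phys. Rev. D {\bf 96}, 124036 (2017), arXiv:1710.10155.

\bibitem{KR1} \'A.~D.~Kov\'acs and H.~S.~Reall, Phys. Rev. Lett. {\bf 124}, 221101 (2020), arXiv:2003.04327.

\bibitem{KR2} \'A.~D.~Kov\'acs and H.~S.~Reall, Phys. Rev. D {\bf 101}, 124003 (2020), arXiv:2003.08398.

\bibitem{ACF} L.~Arest\'e Sal\'o, K.~Clough and P.~Figueras, Phys. Rev. Lett. {\bf 129}, 261104 (2022).

\bibitem{Yao} S.~Yao, arXiv:2611.32853.

\bibitem{EastRipley} W.~E.~East and J.~L.~Ripley, Phys. Rev. D {\bf 103}, 044040 (2021).

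\bibitem{FHK} P.~Figueras, A.~Held and \'A.~D.~Kov\'acs, arXiv:2407.08775.

\bibitem{FN} H.~Friedrich and G.~Nagy, Commun. Math. Phys. {\bf 201}, 619 (1999).

\bibitem{KRSW} H.-O.~Kreiss and J.~Winicour, Class. Quantum Grav. {\bf 23}, S405 (2006); H.-O.~Kreiss, O.~Reula, O.~Sarbach and J.~Winicour, Class. Quantum Grav. {\bf 24}, 5973 (2007).

\bibitem{SarbachTiglio} O.~Sarbach and M.~Tiglio, Living Rev. Relativ. {\bf 15}, 9 (2012), arXiv:1203.6443.

\bibitem{SAL} A.~Seifert, F.~Abalos and L.~Lehner, arXiv:2612.28212.

\bibitem{Friedrich96} H.~Friedrich, Class. Quantum Grav. {\bf 13}, 1451 (1996).

\bibitem{Bonilla} M.~\'A.~G.~Bonilla, Class. Quantum Grav. {\bf 15}, 2001 (1998), arXiv:gr-qc/9805042; J.~M.~M.~Senovilla, Gen. Relativ. Gravit. {\bf 39}, 361 (2007), arXiv:gr-qc/0607120.

\bibitem{Willison} S.~Willison, Class. Quantum Grav. {\bf 32}, 022001 (2015), arXiv:1409.6656.

\bibitem{BFSW} F.~Beyer, J.~Frauendiener, C.~Stevens and B.~Whale, Phys. Rev. D {\bf 96}, 084020 (2017), arXiv:1706.01416.

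\bibitem{Wald} R.~M.~Wald, {\it General Relativity} (University of Chicago Press, 1984).

\bibitem{Reall} H.~S.~Reall, Phys. Rev. D {\bf 103}, 084027 (2021), arXiv:2101.11623.

\bibitem{IBVP} J.~B.~Rauch and F.~J.~Massey, Trans. Amer. Math. Soc. {\bf 189}, 303 (1974), for linear systems. For quasilinear systems see S.~Schochet, Commun. Math. Phys. {\bf 104}, 49 (1986); O.~Gu\`es, Commun. Partial Differ. Equ. {\bf 15}, 595 (1990); P.~Secchi, Arch. Ration. Mech. Anal. {\bf 134}, 155 (1996).

\bibitem{BGS} S.~Benzoni-Gavage and D.~Serre, {\it Multi-dimensional Hyperbolic Partial Differential Equations} (Oxford University Press, 2007).

\bibitem{Friedrich09} H.~Friedrich, Gen. Relativ. Gravit. {\bf 41}, 1947 (2009), arXiv:0903.5160.

\end{thebibliography}

\end{document}
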